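# Knowledge Gradient for Selection with Covariates: Optimal Rate and Sharp Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knowledge gradient policies for ranking and selection with continuous covariates are known to be consistent, but their distance from the Bayes-optimal policy has been unknown. We determine the optimal performance to first order. For Matérn priors of smoothness $\nu>1$ and $d\ge2$ covariates, the least expected opportunity cost achievable with budget $B$ is asymptotic to $K^*B^{-2\nu/(2\nu+d-1)}$, where $K^*$ is given explicitly by an integral over the decision boundary. Every asymptotically optimal policy distributes its budget on that boundary with the same explicit density. We also prove that a knowledge gradient policy that may replicate its samples, and has no tuning parameter, is asymptotically within a factor $9/8$ of the optimum. A short run of this policy followed by one batch attains $K^*$.

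## 1 Introduction

In ranking and selection (R&S) with covariates, each of finitely many alternatives has an unknown performance that varies with a vector of covariates. A limited budget buys noisy evaluations at chosen alternatives and covariate values. The evaluations are then used to recommend an alternative for every covariate value. The loss from wrong recommendations, averaged over the covariates, is the opportunity cost.

The problem arises when treatments or other decisions are to be personalized from offline simulation; see Hu and Ludkovski (2017), Pearce and Branke (2017), and Shen et al. (2021). A leading Bayesian approach is the knowledge gradient (KG) of Frazier et al. (2008), which samples where the immediate value of information is largest. Ding et al. (2019) formulate an integrated KG (IKG) policy with Gaussian process priors, heteroscedastic noise and variable costs, and prove that it is consistent. Bect et al. (2019) prove consistency for a broad class of related designs.

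As Ding et al. observe, pure random search is consistent too. Consistency therefore leaves three questions open. How small can the opportunity cost be made? Where should the budget go? How close to the optimum is a KG policy? For finitely many alternatives and covariate values, such questions have been studied through large deviations (Glynn and Juneja 2004, Ryzhov 2016, Du et al. 2024). That approach relies on positive gaps between alternatives. With continuous covariates the gap vanishes along a hypersurface, the decision boundary.

The first main contribution of this paper answers the first two questions. We find the asymptotics of the Bayes-optimal opportunity cost, including the constant, over all adaptive policies. We also show that asymptotic optimality forces a unique limiting allocation, carried by the decision boundary. The results cover any number of alternatives, heteroscedastic noise and variable costs.

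The second main contribution concerns the third question. Following the KG(\*) idea of Frazier and Powell (2010), we let IKG consider repeated samples and maximize value per unit cost. We prove that the resulting policy has the optimal rate and loses at most a factor $9/8$ in the constant, for all $\nu>1$ and $d\ge2$. To our knowledge, no comparison of this kind was available for a KG policy on a continuous domain. Takeno (2026) describes the existing KG theory as limited to asymptotic convergence or to finitely many independent alternatives.

The closest rate result for our problem is due to Li et al. (2022). They bound the estimation error and the probability of false selection, with exponent $2\nu/(2\nu+d)$, when covariates are sampled from a fixed distribution. They offer this as a benchmark for adaptive designs. Our exponent $2\nu/(2\nu+d-1)$ is familiar from minimax active learning of smooth boundaries (Castro and Nowak 2008); see also Minsker (2012) and Locatelli et al. (2017). Those works determine orders of magnitude and not constants. Sharp asymptotics are known for the mean squared error of Gaussian process regression with nonadaptive designs (Le Gratiet and Garnier 2015). Our proofs borrow three classical tools: duality for optimal designs (Kiefer and Wolfowitz 1960), equivalent kernels (Silverman 1984), and the moment method for eigenvalue distributions (Kac et al. 1953).

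Section 2 sets up the problem and states the theorems. Section 3 reduces them to four propositions. Section 4 comments on computation, and Section 5 concludes. The Appendix contains the proofs.

## 2 Problem Formulation

There are $M\ge2$ alternatives with performances $\theta_i(x)$, $x\in\mathcal X$. A sample at $(i,x)$ costs $c_i(x)$ and equals $\theta_i(x)$ plus independent $\mathcal N(0,\lambda_i(x))$ noise. The covariates have density $\gamma$. A policy chooses each sample using past data and, possibly, random numbers. Its total cost may not exceed $B$.

**Assumption 1.** The $\theta_i$ are independent Gaussian processes on $\mathbb R^d$ with continuously differentiable means $\mu_i^0$ and covariances
$$k_i^0(x,x')=(2\pi)^{-d}\int e^{\mathrm i\xi\cdot(x-x')}S_i(\xi)\,d\xi,\qquad S_i(\xi)=A_i(1+\xi^\top\Lambda_i\xi)^{-\nu-d/2},$$
where $A_i>0$, $\Lambda_i$ is positive definite, and $\nu>1$.

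**Assumption 2.** $\mathcal X=[0,1]^d$ with $d\ge2$. The functions $\lambda_i$, $c_i$ and $\gamma$ are known, continuous and positive on $\mathcal X$.

*Remark 1.* Assumption 1 describes the anisotropic Matérn family, including the usual choices $\nu=3/2$ and $\nu=5/2$. The sample paths are continuously differentiable.

Both assumptions hold throughout. We write
$$p=2\nu+d-1,\qquad \alpha=2\nu/p\in(0,1).$$
On $C^1=C^1(\mathcal X;\mathbb R^M)$ we use the norm $\|f\|=\sum_i(\sup|f_i|+\sup|\nabla f_i|)$. The letter $C$ denotes constants that may change from line to line.

### 2.1 Opportunity Cost and Value of Information

A *state* is the $\sigma$-algebra $\mathscr F$ generated by a policy's decisions, observations and random numbers up to a bounded stopping time. Given $\mathscr F$, the $\theta_i$ are independent Gaussian processes. Their means $\mu_i$ and covariances $k_i$ are given by the usual regression formulas (Ding et al. 2019, Section 2.1).

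The best recommendation at $v$ is a maximizer of $\mu_i(v)$. Its posterior expected opportunity cost is
$$R=\int_{\mathcal X}\Big\{\mathbb E\big[\max_i\theta_i(v)\mid\mathscr F\big]-\max_i\mu_i(v)\Big\}\gamma(v)\,dv .$$
Note that $0\le R\le C$ in every state. Let $\mathrm{OC}^\pi(B)$ be the expectation of $R$ at termination of policy $\pi$, and let $\mathrm{OC}^*(B)=\inf_\pi\mathrm{OC}^\pi(B)$.

A *batch* $\mathbf b$ is a finite list of samples. If $\mu^{\mathbf b}$ is the posterior mean after the batch, its value is
$$\mathrm{Val}(\mathbf b)=\int_{\mathcal X}\Big\{\mathbb E\big[\max_i\mu_i^{\mathbf b}(v)\mid\mathscr F\big]-\max_i\mu_i(v)\Big\}\gamma(v)\,dv .$$
This is the conditional expected decrease of $R$.

### 2.2 The Decision Boundary

For $f\in C^1$ and $i\ne j$, define the margin
$$\rho_{ij}(v;f)=\min\Big\{\operatorname{dist}(v,\partial\mathcal X),\ |\nabla(f_i-f_j)(v)|,\ \min(f_i,f_j)(v)-\max_{i'\ne i,j}f_{i'}(v)\Big\},$$
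omitting the last entry if $M=2$. For $\delta\ge0$, let
$$\Gamma^\delta_{ij}(f)=\{v: f_i(v)=f_j(v),\ \rho_{ij}(v;f)>\delta\}.$$
The set $\Gamma^0_{ij}(f)$ is a $C^1$ hypersurface, on which $i$ and $j$ cross as the two best alternatives. We write $\mathcal H$ for surface measure.

For a unit vector $\omega$ and $\eta\in\omega^\perp\setminus\{0\}$, put
$$S_i^\infty(\xi)=A_i(\xi^\top\Lambda_i\xi)^{-\nu-d/2},\qquad S_{i,\omega}(\eta)=\frac1{2\pi}\int_{\mathbb R}S_i^\infty(\eta+u\omega)\,du,$$
and let
$$\kappa_i(\omega)=(2\pi)^{1-d}\int_{\omega^\perp}\frac{S_{i,\omega}(\eta)}{1+S_{i,\omega}(\eta)}\,d\eta .$$
Where $\rho_{ij}(\cdot;f)>0$, let $\omega$ be the direction of $\nabla(f_i-f_j)$, and set
$$w_{ij}=\frac{\gamma}{2|\nabla(f_i-f_j)|},\qquad q_{ij}=\big[w_{ij}\,\kappa_i(\omega)\,(\lambda_ic_i)^\alpha\big]^{1/(1+\alpha)}.$$
Define a measure on $\{1,\dots,M\}\times\mathcal X$ by
$$\mathfrak q_f^\delta(i,dv)=\sum_{j\ne i}\mathbf 1_{\Gamma_{ij}^\delta(f)}(v)\,q_{ij}(v)\,\mathcal H(dv).$$
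Let $Z_\delta(f)$ be its total mass, and write $Z=Z_0$. The constant in our theorems is the prior expectation
$$K^*=\mathbb E\big[Z(\theta)^{1+\alpha}\big]. \tag{1}$$

*Remark 2.* The formula has a simple interpretation. Spending $b$ per unit area on alternative $i$ along the boundary leaves a posterior variance of about $\kappa_i(\lambda_ic_i/b)^\alpha$. Each unit of variance costs $w_{ij}$ per unit area. The total is smallest when $b\propto q_{ij}$, and then equals $Z^{1+\alpha}B^{-\alpha}$.

### 2.3 Knowledge Gradient Policies

IKG repeatedly takes the single sample with the largest value per unit cost. We enlarge its set of choices. A *duel* $(i,j,x,m)$ is the batch consisting of $m$ samples from each of the alternatives $i\ne j$ at $x$.

**The IKG\* policy.** Suppose that $b$ has been spent so far. Among all single samples and all duels with $m\le1+b/\log(e+b)$, choose the move with the largest value per unit cost, and carry it out in full. Stop before the first move that would exceed the budget.

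**The two-phase policy with parameters $\varepsilon\in(0,1/2)$ and $\delta>0$.** Draw $b_*$ uniformly from $[\varepsilon B/2,\varepsilon B]$ and run IKG\* with budget $b_*$. Let $\mu$ be the resulting posterior mean. Then sample at the points of a Poisson process with intensity
$$\frac{T\,\mathfrak q^\delta_\mu(i,dv)}{Z_\delta(\mu)\,c_i(v)},\qquad T=(1-2\varepsilon)B. \tag{2}$$
Omit this batch if $Z_\delta(\mu)=0$ or if it costs more than $(1-\varepsilon)B$.

**Theorem 1.** *We have $0<K^*<\infty$ and*
$$\lim_{B\to\infty}B^\alpha\,\mathrm{OC}^*(B)=K^*.$$
*The two-phase policy satisfies*
$$\limsup_{\delta\to0}\ \limsup_{B\to\infty}\ B^\alpha\mathrm{OC}(B)\le(1-2\varepsilon)^{-\alpha}K^*.$$
*It is therefore asymptotically optimal when $\varepsilon$ and $\delta$ tend to zero suitably with $B$.*

**Theorem 2.** *The IKG\* policy satisfies*
$$\limsup_{B\to\infty}\frac{\mathrm{OC}^{\mathrm{IKG}^*}(B)}{\mathrm{OC}^*(B)}\le r_\alpha:=\Big(\frac{1+\alpha}2\Big)^{\alpha}\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha)}\le1+\frac{\alpha(1-\alpha)}2\le\frac98 .$$

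For a policy with budget $B$, let $\Xi_B$ be the measure that gives mass $c_i(x)/B$ to each sample $(i,x)$ taken.

**Theorem 3.** *Let $\pi_B$ be any policies with $\mathrm{OC}^{\pi_B}(B)/\mathrm{OC}^*(B)\to1$. On the event $\{Z(\theta)>0\}$, the measure $\Xi_B$ converges weakly, in probability, to $\mathfrak q^0_\theta/Z(\theta)$.*

Compared with Ding et al. (2019), we assume more about the prior and the domain, as a statement about constants requires. We assume nothing about the geometry of the true decision boundary. It may have critical points, triple ties and tangencies with $\partial\mathcal X$.

## 3 Asymptotic Optimality

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put
$$\psi(z)=\phi(z)-z\Phi(-z),\qquad \Psi(g,\sigma)=\sigma\psi(|g|/\sigma),\qquad \Psi(g,0)=0 .$$
For a standard normal $N$, we have $\Psi(g,\sigma)=\mathbb E(\sigma N-|g|)^+$. Thus $\Psi$ increases in $\sigma$ and decreases in $|g|$. We will also use
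$$\int_{\mathbb R}\Psi(u,\sigma)\,du=\frac{\sigma^2}2,\qquad \psi(z)\le\phi(z),\qquad \psi(z)\asymp\frac{\phi(z)}{1+z^2}\quad(z\ge0).$$

In a given state, write
$$g_{ij}=\mu_i-\mu_j,\qquad s_i^2(v)=k_i(v,v),\qquad s_{ij}^2=s_i^2+s_j^2,\qquad \bar s=\max_{i,v}s_i(v).$$
Let $W_{ij}$ be the set where the recommended alternative is $i$ or $j$, with ties broken by index. Bounding a maximum of positive parts by their sum gives
$$R\le\sum_{i<j}\int_{W_{ij}}\Psi(g_{ij},s_{ij})\,\gamma\,dv. \tag{3}$$
In the other direction, the expressions in braces defining $R$ and $\mathrm{Val}(\mathbf b)$ are nonnegative. On $W_{ij}$ they are at least
$$\Psi(g_{ij},s_{ij})\quad\text{and}\quad\Psi(g_{ij},\sigma_{ij}), \tag{4}$$
respectively, where $\sigma_{ij}^2(v)$ is the reduction of $s_{ij}^2(v)$ caused by $\mathbf b$. The sets $\{\rho_{ij}(\cdot;\mu)>0\}\subset W_{ij}$ are disjoint for distinct unordered pairs.

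The following lemma allows us to argue along individual sample paths.

**Lemma 1.** *(i) There is a function $\varpi$ with $\varpi(0+)=0$ such that, in every state,*
$$e:=\big(\mathbb E[\|\theta-\mu\|^2\mid\mathscr F]\big)^{1/2}\le\varpi(\bar s).$$
*(ii) Let $\mathscr F_n$ be states and $E_n\in\mathscr F_n$. Let $G_n$ be at least the value per unit cost of every single sample. If $G_n\mathbf 1_{E_n}\to0$ in probability, then $\bar s_n\mathbf 1_{E_n}\to0$ in probability.*

Call a deterministic sequence of realized states *convergent with limit $f$* if $\mu^n\to f$ in $C^1$ and $\bar s_n\to0$. Suppose that $\bar s_n\mathbf 1_{E_n}\to0$ in probability. By Lemma 1(i), every subsequence then has a further subsequence along which
$$(\bar s_n+\|\mu^n-\theta\|)\,\mathbf 1_{E_n}\to0\quad\text{a.s.} \tag{5}$$

The lower bound holds for every design, however it was chosen.

**Proposition 1.** *Consider a convergent sequence with limit $f$. Let $B_n\to\infty$, and suppose that the samples in the $n$th state have total cost $\mathcal C_n=O(B_n)$. Then, for every $\tau>0$,*
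$$\liminf_{n\to\infty}\big\{B_n^\alpha R_n+\alpha\tau^{1+\alpha}\mathcal C_n/B_n\big\}\ge(1+\alpha)\tau^\alpha Z(f).$$

For the upper bounds, fix a threshold $t>0$ and a margin $\delta>0$. Split the right side of (3) into three parts:

- $R^{\rm hi}$ comes from points with $s_{ij}>t$.
- $R^{\rm irr}$ comes from points with $s_{ij}\le t$ and $\rho_{ij}(\cdot;\mu)\le8\delta$.
- $R^{\rm reg}$ comes from points with $s_{ij}\le t$ and $\rho_{ij}(\cdot;\mu)>8\delta$.

Call an $\mathscr F$-measurable variable $G$ *$T$-admissible* if it is at least the value per unit cost of every single sample and of every duel with $m\le T^{(1+\alpha)/2}$.

**Proposition 2.** *Let $T_n\to\infty$, and let $G_n$ be $T_n$-admissible in the state $\mathscr F_n$. Let $t_n=LT_n^{-\alpha/2}$ with $L\ge1$, and let $\epsilon\in(0,1]$. With $C$ independent of $L$, $\epsilon$ and $\delta$:*

*(i) $\limsup_nT_n^\alpha\,\mathbb E(R^{\rm hi}_n-\epsilon T_nG_n)^+\le C\epsilon^{-1}L^{-(d-1)/\nu}$;*

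*(ii) $T_n^\alpha(R_n^{\rm irr}+R_n^{\rm reg})$ has $L^2(\mathbb P)$ norm at most $CL^2$;*

*(iii) if $E_n\in\mathscr F_n$ and $\bar s_n\mathbf 1_{E_n}\to0$ in probability, then $\limsup_nT_n^\alpha\,\mathbb E[R_n^{\rm irr}\mathbf 1_{E_n}]\le CL^2\delta$.*

Duels are needed only in part (i), which shows that a large risk from poorly explored regions produces a valuable move. The constants come from $R^{\rm reg}$. In the next two propositions, the states form a convergent sequence with limit $f$, and $Z(f)<\infty$. Also $T_n\to\infty$, $t_n=O(T_n^{-\alpha/2})$, and $\delta$ is fixed.

**Proposition 3.** *If $G_n$ is at least the value per unit cost of every single sample, then*
$$\limsup_{n\to\infty}T_n^\alpha(R^{\rm reg}_n-T_nG_n)\le(1+\alpha)^{-1-\alpha}\,r_\alpha\,Z(f)^{1+\alpha}.$$

**Proposition 4.** *Let $U_n$ be the mean value of the Poisson batch (2) with $T=T_n$, ignoring the budget constraint, with $U_n=0$ if $Z_\delta(\mu^n)=0$. Then*
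$$T_n^\alpha(R_n^{\rm reg}-U_n)\le Z(f)^{1+\alpha}+o(1)\,(1+T_n^\alpha R_n).$$

Propositions 2 and 3 bound the current risk in terms of the best available value per unit cost. Under IKG\*, that value is the rate at which the expected risk falls. The result is a differential inequality, whose solution gives Theorem 2. Propositions 1 and 4 match, which gives Theorem 1. Theorem 3 follows by perturbing the costs in Proposition 1.

## 4 Computation

The value of a duel is an expectation over $v\sim\gamma$, like the IKG criterion. Its integrand is
$$\mathbb E\max\Big\{\mu_i+\sigma_iN_1,\ \mu_j+\sigma_jN_2,\ \max_{i'\ne i,j}\mu_{i'}\Big\}-\max_{i'}\mu_{i'},\qquad \sigma_i(v)=\frac{|k_i(v,x)|}{\sqrt{k_i(x,x)+\lambda_i(x)/m}},$$
where $N_1,N_2$ are independent standard normal variables. The stochastic gradient approach of Ding et al. (2019) is thus a natural way to search over $x$.

Exact maximization is not essential. If every move attains a fraction $\vartheta$ of the largest value per unit cost, Theorem 2 holds with $\vartheta^{-\alpha}r_\alpha$ in place of $r_\alpha$. To see this, take $T=\vartheta b/(1+\alpha)$ in Step 2 of Appendix F. The batch (2) needs no optimization, only the posterior mean and its gradient.

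## 5 Conclusions

We have determined the Bayes-optimal opportunity cost for R&S with continuous covariates to first order, together with the allocation that every asymptotically optimal policy must follow. A myopic KG rule with replications is within a factor $9/8$ of this optimum, and a two-phase policy attains it.

We do not know whether IKG\* itself attains $K^*$. The theorems give no upper bound for the single-sample IKG policy. The cases $d=1$ and $\nu\le1$, squared exponential priors, and estimated hyperparameters are not covered.

## Appendix

### A. Proof of Lemma 1 and Preliminaries

*Proof of Lemma 1.* (i) Fix $0<\varsigma<\min(1,\nu-1)$. By Kolmogorov's criterion and Fernique's theorem, the Hölder norm $\|\theta-\mu^0\|_{C^{1,\varsigma}}$ has all moments. Since $k_i^0-k_i$ is positive semidefinite, the law of $\theta-\mu^0$ is the conditional law of $\theta-\mu$ convolved with a centered Gaussian law. Jensen's inequality gives $\mathbb E[\|\theta-\mu\|^2_{C^{1,\varsigma}}\mid\mathscr F]\le C$.

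The embedding $C^{1,\varsigma}\subset C^1$ is compact, so $\|f\|\le\epsilon\|f\|_{C^{1,\varsigma}}+C_\epsilon\|f\|_{L^2}$ for every $\epsilon>0$. Hence $e\le C\epsilon+C_\epsilon\sqrt M\,\bar s$, which proves (i).

(ii) Suppose that $k_i(x,x)\ge\eta>0$. By Cauchy–Schwarz, $|k_i(v,x)-k_i(x,x)|\le C|v-x|$. So $k_i(v,x)\ge\eta/2$ on a subset of $\mathcal X$ of volume at least $\eta^d/C$. For the single sample $(i,x)$, the expression in braces defining its value is $\Psi(\mu_i-\max_{j\ne i}\mu_j,\sigma)$, where
$$\sigma(v)=|k_i(v,x)|\big/\sqrt{k_i(x,x)+\lambda_i(x)}. \tag{6}$$
Thus $G\ge C^{-1}\eta^d\,\Psi(\|\mu\|,\eta/C)$. Since $\mathbb E\|\mu\|\le\mathbb E\|\theta\|<\infty$ in every state, (ii) follows. ∎

The next lemma controls the region where two alternatives nearly tie. Fix $i\ne j$, put $D=\theta_i-\theta_j$ and $\operatorname{Lip}D=\sup_{\mathcal X}|\nabla D|$, and define
$$V(t)=\operatorname{Leb}\{v\in\mathcal X:|D(v)|\le t(1+\operatorname{Lip}D)\}.$$

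**Lemma 2.** *For all $t>0$, $\mathbb E\,V(t)^2\le Ct^2$.*

*Proof.* The reproducing kernel Hilbert space (RKHS) of $D$ contains all smooth compactly supported functions, hence all affine functions on $\mathcal X$. For small $\eta>0$ we may therefore write, in law,
$$D(x)=Y(x)+\eta(a+b\cdot x),$$
where $(a,b)$ is standard normal in $\mathbb R^{1+d}$ and independent of the $C^1$ Gaussian process $Y$.

Fix $Y$, points $v\ne x$, and an integer $k\ge1$. Consider the pairs $(a,b)$ with $k-1\le|b|<k$ for which $|D(v)|$ and $|D(x)|$ are both at most $t(1+\operatorname{Lip}D)$. They form a set of Lebesgue measure at most
$$Ck^{d-1}t^2(1+\operatorname{Lip}Y+k)^2/|v-x|.$$
The density of $(a,b)$ on this set is at most $e^{-(k-1)^2/2}$. Sum over $k$, average over $Y$, and integrate over $v$ and $x$. The last integral is finite because $d\ge2$. ∎

We will use some elementary geometry. Let $\mu^n\to f$ in $C^1$. On compact subsets of $\{\rho_{ij}(\cdot;f)>0\}$, the implicit function theorem represents the surfaces $\{\mu_i^n=\mu_j^n\}$ locally as graphs converging in $C^1$. On such subsets, this has three consequences.

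- **(G1)** The surface measures converge, when tested against continuous functions supported there.
- **(G2)** Uniformly in large $n$, the area inside a ball of radius $r$ is $O(r^{d-1})$. The surfaces meet $O(r^{1-d})$ cubes of a grid of side $r\le1$.
- **(G3)** Let $v_n$ lie on the $n$th surface, with $v_n\to v$, and let $h_n\to0$. After magnification by $1/h_n$ about $v_n$, the surface measures converge locally to Lebesgue measure on $\omega(v)^\perp$.

By (G2), functions bounded by $C(1+|y|)^{-d}$ have uniformly small tails under the magnified measures.

The functions $s_{ij}$ and $\sigma_{ij}$ in (4) are conditional $L^2$ norms of $D(v)-g_{ij}(v)$ and of an orthogonal projection of it. They are therefore bounded by $e$ and $e$-Lipschitz. The next lemma turns integrals of $\Psi$ into surface integrals.

**Lemma 3.** *Consider a convergent sequence, and fix $i\ne j$ and $\delta>0$. Let $g$, $\rho$, $w$ and $\Gamma^\delta$ refer to this pair and to $\mu^n$. Uniformly over $e_n$-Lipschitz functions $\sigma:\mathcal X\to[0,e_n]$:*

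*(a) $\displaystyle\int_{\{\rho>0\}}\Psi(g,\sigma)\gamma\,dv\ge(1-o(1))\int_{\Gamma^\delta}w\sigma^2\,d\mathcal H$;*

*(b) if $t_n\to0$, then $\displaystyle\int_{\{\rho>2\delta,\ \sigma\le t_n\}}\Psi(g,\sigma)\gamma\,dv\le(1+o(1))\int_{\Gamma^\delta}w\sigma^2\,d\mathcal H+o(t_n^2)$.*

*Proof.* Fix a small $\epsilon>0$. Choose a smooth vector field within $\epsilon\delta$ of $\nabla(f_i-f_j)$. For $x\in\Gamma^\delta$, let $v(x,u)$ be the point reached by following its flow from $x$ for time $u/|\nabla g(x)|^2$.

By equicontinuity there is $u_0>0$ such that, for large $n$ and $|u|\le u_0$, the flow stays in $\{\rho>\delta/2\}$ and $g$ is strictly increasing along it. For small $u_0$ the map $(x,u)\mapsto v(x,u)$ is therefore injective. Moreover,
$$g(v)=(1+O(\epsilon))u,\qquad \gamma(v)\,dv=(1+O(\epsilon))\,2w(x)\,du\,\mathcal H(dx),\qquad |v-x|\le2|u|/\delta .$$
Its image contains $\{\rho>2\delta,\ |g|\le u_1\}$ for some $u_1>0$ independent of $n$.

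For (a), keep only $|u|\le N\sigma(x)$, with $N$ fixed. There $\sigma(v)\ge(1-2Ne_n/\delta)\sigma(x)$. Integrate over $u$, and let $n\to\infty$, then $N\to\infty$ and $\epsilon\to0$. Since $\int\Psi(u,\sigma)\,du=\sigma^2/2$, this gives (a).

For (b), points with $|g|>u_1$ contribute at most $\Psi(u_1,t_n)=o(t_n^2)$. Points with $|u|>Nt_n$ contribute $O(t_n^2)\int_{N/2}^\infty\psi$. At the remaining points, $\sigma(v)\le\sigma(x)+2Ne_nt_n/\delta$. They contribute at most $(1+O(\epsilon))\int_{\Gamma^\delta}w\sigma^2\,d\mathcal H+o(t_n^2)$. Take the same limits. ∎

Finally, $S_{i,\omega}$ is homogeneous of degree $-p$ on a space of dimension $d-1=(1-\alpha)p$. The measure of $\{S_{i,\omega}>u\}$ is thus proportional to $u^{\alpha-1}$. For an increasing, continuously differentiable $\varphi$ with $\varphi(0)=0$, the layer-cake formula gives
$$(2\pi)^{1-d}\int_{\omega^\perp}\varphi(S_{i,\omega})\,d\eta=\kappa_i(\omega)\frac{J(\varphi)}{J(\varphi_1)},\qquad J(\varphi)=\int_0^\infty\varphi'(u)u^{\alpha-1}\,du, \tag{7}$$
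where $\varphi_1(u)=u/(1+u)$. Beta integrals give
$$J(\varphi_1)=\frac{\pi(1-\alpha)}{\sin\pi\alpha},\qquad J(\varphi_1^2)=\alpha J(\varphi_1).$$

### B. Proof of Proposition 1

Let $\|\cdot\|_i$ be the RKHS norm of $k_i^0$ on $\mathbb R^d$, so that $\|F\|_i^2=(2\pi)^{-d}\int|\hat F|^2/S_i$. Suppose that alternative $i$ has been sampled at $x_1,x_2,\dots$. The variational formula for the posterior variance gives, for every $F$ in the RKHS,
$$s_i^2(v)\ge2F(v)-\|F\|_i^2-\sum_l\frac{F(x_l)^2}{\lambda_i(x_l)}. \tag{8}$$
We apply it to a rescaled equivalent kernel.

Write $\zeta=\eta+u\omega$ with $\eta\perp\omega$. Let $\chi_N(|\eta|,|u|)\in[0,1]$ be a smooth cutoff. It has compact support avoiding $\eta=0$, and equals $1$ when $1/N\le|\eta|\le N$ and $|u|\le N$. Define $\Theta_{i,\omega}$ by
$$\hat\Theta_{i,\omega}(\zeta)=\chi_N\,\frac{S_i^\infty(\zeta)}{1+S_{i,\omega}(\eta)}.$$
These are real Schwartz functions, depending continuously on $\omega$. As $N\to\infty$, we have $\Theta_{i,\omega}(0)\to\kappa_i(\omega)$ uniformly in $\omega$. Furthermore, for every $a\in\mathbb R$,
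$$(2\pi)^{-d}\int\frac{\hat\Theta_{i,\omega}^2}{S_i^\infty}\le(1-\alpha)\kappa_i(\omega),\qquad \int_{\omega^\perp}\Theta_{i,\omega}(y+a\omega)^2\,dy\le\alpha\kappa_i(\omega). \tag{9}$$
For the first bound, integrate out $u$ and apply (7), using $S/(1+S)^2=\varphi_1(S)-\varphi_1(S)^2$. For the second, the Fourier transform of the slice has modulus at most $\varphi_1(S_{i,\omega})$, so Plancherel's theorem and (7) apply.

Fix $\delta>0$. Let $\chi_{ij}\in[0,1]$ be a continuous function of $\rho_{ij}(\cdot;f)$ that equals $0$ below $2\delta$ and $1$ above $3\delta$. On its support, compute $w_{ij}$, $q_{ij}$ and $\omega$ from the limit $f$. Write $\Gamma_{ij}^n=\Gamma^\delta_{ij}(\mu^n)$. By (4) and Lemma 3(a),
$$R_n\ge(1-o(1))\sum_{i\ne j}\int_{\Gamma^n_{ij}}\chi_{ij}w_{ij}s_i^2\,d\mathcal H. \tag{10}$$
For $v\in\Gamma_{ij}^n\cap\operatorname{supp}\chi_{ij}$, set
$$\beta(v)=\frac{q_{ij}}{\tau\lambda_ic_i}(v),\qquad h(v)=(B_n\beta(v))^{-1/p},\qquad F_v(x)=h(v)^{2\nu}\,\Theta_{i,\omega(v)}\Big(\frac{x-v}{h(v)}\Big).$$
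The definition of $q_{ij}$ gives
$$w_{ij}\kappa_i\beta^{-\alpha}=\tau^\alpha q_{ij},\qquad w_{ij}\kappa_i\beta^{-1-\alpha}=\tau^{1+\alpha}\lambda_ic_i. \tag{11}$$

We have $h^{-2\nu-d}S_i(\zeta/h)\to S_i^\infty(\zeta)$ uniformly on compact sets avoiding $0$. Hence (9) gives, uniformly in $v$,
$$2F_v(v)-\|F_v\|_i^2\ge(B_n\beta)^{-\alpha}\big\{2\Theta_{i,\omega}(0)-(1-\alpha)\kappa_i-o(1)\big\}. \tag{12}$$
We claim that, uniformly in $x\in\mathcal X$,
$$\sum_{j\ne i}\int_{\Gamma_{ij}^n}\chi_{ij}(v)w_{ij}(v)F_v(x)^2\,\mathcal H(dv)\le\big(\alpha\tau^{1+\alpha}+o(1)\big)B_n^{-1-\alpha}\lambda_i(x)c_i(x). \tag{13}$$

It suffices to check this along subsequences of arbitrary points $x_n\to x$. If the distance from $x_n$ to $\Gamma^n_{ij}\cap\operatorname{supp}\chi_{ij}$, divided by $B_n^{-1/p}$, tends to infinity, the $j$th term is $o(B_n^{-1-\alpha})$. This follows from (G2) and the decay of $\Theta$.

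The rescaled distance can stay bounded for at most one $j$, because the supports of the $\chi_{ij}$ are disjoint. For that $j$, magnify about a nearest point, and note that $h^{4\nu+d-1}=(B_n\beta)^{-1-\alpha}$. By (G3) and (9), the term multiplied by $B_n^{1+\alpha}$ has limit superior at most $\alpha w_{ij}\kappa_i\beta^{-1-\alpha}$, evaluated at $x$. Now (11) proves (13).

Insert (8), with $F=F_v$, into (10). Apply (12) to the first two terms and (13) to each sample. Let $n\to\infty$ using (G1), and then let $N\to\infty$. By (11),
$$\liminf_n\big\{B_n^\alpha R_n+\alpha\tau^{1+\alpha}\mathcal C_n/B_n\big\}\ge(1+\alpha)\tau^\alpha Z_{3\delta}(f).$$
Let $\delta\to0$ to finish. ∎

### C. Proof of Proposition 2

We drop the index $n$, fix a pair $i<j$, and write $g=g_{ij}$, $s=s_{ij}$ and $D=\theta_i-\theta_j$.

*Part (ii).* With $z=|g|/s$, we have
$$\mathbb P(|D(v)|\le s\mid\mathscr F)=\int_{-1}^1\phi(z+u)\,du\ge\phi(z).$$
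Therefore, wherever $s\le t$,
$$\Psi(g,s)\le t\,\mathbb P(|D(v)|\le t\mid\mathscr F). \tag{14}$$
The pair contributes at most $Ct\,\mathbb E[V(t)\mid\mathscr F]$ to $R^{\rm irr}+R^{\rm reg}$. Lemma 2 gives (ii).

*Part (iii).* Let $\mathcal I=\{v\in W_{ij}:\rho_{ij}(v;\mu)\le8\delta\}$. By (14), it suffices to bound
$$t\,\mathbb E\big[\mathbf 1_E\operatorname{Leb}\{v\in\mathcal I:|D(v)|\le t\}\big].$$
The event $E\cap\{\|\theta-\mu\|>\delta\}$ has vanishing probability by Lemma 1. By Cauchy–Schwarz and Lemma 2, it contributes $o(t^2)$.

Suppose instead that $\|\theta-\mu\|\le\delta$, $v\in\mathcal I$ and $|D(v)|\le t\le\delta$. Then at least one of the following holds:

- $\operatorname{dist}(v,\partial\mathcal X)\le8\delta$;
- $|\partial_1D(v)|\le9\delta$;
- $|\theta_{i'}(v)-\theta_i(v)|\le11\delta$ for some $i'\ne i,j$.

The vectors $(D(v),\partial_1D(v))$ and $(D(v),\theta_{i'}(v)-\theta_i(v))$ have prior densities bounded uniformly in $v$. Each case thus contributes at most $C\delta t^2$, proving (iii).

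*Part (i).* For integers $a\ge0$ and $l\ge1$, put $\sigma=2^at$ and
$$\mathcal A=\{v\in W_{ij}:\sigma<s\le2\sigma,\ l-1\le|g|/s<l\},\qquad I=\int_{\mathcal A}\Psi(g,s)\gamma\,dv .$$
Only levels with $\sigma\le C$ occur. All levels with $l>\log T$ together contribute $o(T^{-\alpha})$, so assume that $l\le\log T$.

*Step 1: covering $\mathcal A$ by highly correlated sets.* The prior covariance of $\theta_i$ is the Gram function of the vectors $e^{\mathrm i\xi\cdot v}$ in $L^2((2\pi)^{-d}S_i\,d\xi)$. Consider $v$ in a cube of side $h\le1$. For $|\xi|\le1/h$, replace $e^{\mathrm i\xi\cdot v}$ by its Taylor polynomial in $v$ of degree $\lfloor\nu\rfloor$ about the center. For $|\xi|>1/h$, replace it by $0$. The squared error is at most
$$C\int\min\{1,(h|\xi|)^{2\lfloor\nu\rfloor+2}\}S_i(\xi)\,d\xi\le Ch^{2\nu}.$$

Conditioning on data applies a linear contraction to these vectors. So the posterior covariance of $D$ is the Gram function of vectors $X_v$ which, on each such cube, lie within $Ch^\nu$ of a subspace of dimension at most $C$.

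Partition $\mathcal X$ into cubes of side $h\asymp(\sigma/l)^{1/\nu}$, small enough that this error is at most $\sigma/(8l)$. Let $N$ be the number of cubes meeting $\mathcal A$. On $\mathcal A$ we have $|X_v|\le2\sigma$. Covering a ball in each subspace, we split $\mathcal A$ into at most $Cl^CN$ classes, with $|X_v-X_x|\le\sigma/(2l)$ within each class.

*Step 2: one duel per class.* Take $x$ in a class, and consider the duel $(i,j,x,m)$ with
$$m=\big\lceil4l^2(\lambda_i(x)+\lambda_j(x))/\sigma^2\big\rceil .$$
We have $m\le Cl^2/\sigma^2\le CT^\alpha\log^2T\le T^{(1+\alpha)/2}$ for large $T$.

For $v$ in the class, estimate $D(v)-g(v)$ by the observed average of $D(x)-g(x)$. The mean squared error is at most $\sigma^2/(2l^2)$, so the duel has
$$\sigma_{ij}^2\ge s^2\big(1-1/(2l^2)\big).$$
It follows that $g^2/\sigma_{ij}^2\le g^2/s^2+1$, and hence $\Psi(g,\sigma_{ij})\ge\Psi(g,s)/C$. By (4) and admissibility, the class contributes at most $CmG$ to $I$. Thus, for a fixed constant $C_1$,
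$$I\le C_1l^{C_1}\sigma^{-2}NG. \tag{15}$$

*Step 3: counting cubes.* For $v\in\mathcal A$, the event $|D(v)|\le4l\sigma$ has conditional probability at least $1/2$. When it occurs, $|D|\le4l\sigma+\sqrt d\,h\operatorname{Lip}D$ throughout the cube containing $v$. Since $\sigma\le Clh$, we obtain
$$\operatorname{Leb}\mathcal A\le2\,\mathbb E[V(4l\sigma)\mid\mathscr F],\qquad Nh^d\le2\,\mathbb E[V(Cl^2h)\mid\mathscr F].$$
Lemma 2 and Cauchy–Schwarz give
$$\mathbb E[N\operatorname{Leb}\mathcal A]\le Cl^C\sigma^{1-(d-1)/\nu}. \tag{16}$$

*Step 4: summation.* Put
$$N_*=\epsilon\,T\sigma^2\,l^{-C_1-2}\,2^{-a(d-1)/(2\nu)}/C_2 .$$
If $C_2$ is large enough, (15) shows that all levels with $N\le N_*$, over all pairs, contribute at most $\epsilon TG$.

For a level with $N>N_*$, use
$$I\le C\sigma e^{-(l-1)^2/2}(\operatorname{Leb}\mathcal A)\,N/N_* .$$
Recall that $\sigma=2^aLT^{-\alpha/2}$ and $\alpha(d-1)/(2\nu)=1-\alpha$. By (16), the expectation of the right side is at most
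$$C\epsilon^{-1}\,l^Ce^{-(l-1)^2/2}\,2^{-a(d-1)/(2\nu)}\,L^{-(d-1)/\nu}\,T^{-\alpha}.$$
Summing over $a$, $l$ and the pairs proves (i). ∎

### D. Proof of Proposition 3

We first divide the boundary into patches on which all coefficients are nearly constant. Fix a small $\epsilon>0$. For each ordered pair $(i,j)$, take the closed cubes of a fine grid that meet the compact set $\{f_i=f_j,\ \rho_{ij}(\cdot;f)\ge4\delta\}$. Shift the grid so that its faces carry no surface measure of $\Gamma_{ij}^0(f)$.

For each resulting *patch* $P=(i,j,Q)$, write
$$\Gamma_P^n=Q\cap\{\mu_i^n=\mu_j^n\},\qquad \Gamma_P=Q\cap\{f_i=f_j\}.$$
If the grid is fine enough, the following hold for large $n$.

- The sets $\Gamma^n_P$ belonging to $(i,j)$ cover $\Gamma_{ij}^{4\delta}(\mu^n)$ and lie in $\Gamma_{ij}^\delta(\mu^n)$.
- The surface measure on $\Gamma_P^n$ converges weakly to that on $\Gamma_P$.
- On $Q$, the functions $w_{ij}$, $\kappa_i(\omega)$, $\lambda_i$ and $c_i$, computed from $\mu^n$ or from $f$, are within a factor $1+\epsilon$ of constants $w_P$, $\kappa_P$, $\lambda_P$ and $c_P$.

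Put $q_P=[w_P\kappa_P(\lambda_Pc_P)^\alpha]^{1/(1+\alpha)}$ and $Z'=\sum_Pq_P\mathcal H(\Gamma_P)$. Then $Z'\le(1+O(\epsilon))Z(f)$. If there are no patches, Lemma 3(b) gives $R_n^{\rm reg}=o(T_n^{-\alpha})$, and Propositions 3 and 4 are immediate. Otherwise $Z'>0$, which we now assume.

Let $\mathbf K_P$ and $\Sigma_P$ be the integral operators on $L^2(\Gamma_P^n,\mathcal H)$ with kernels $k_i^0$ and $k_i$. Then $0\le\Sigma_P\le\mathbf K_P$. Define $\varphi_2(u)=u-u^2/2$ for $u\le1$ and $\varphi_2(u)=1/2$ for $u>1$. Then $J(\varphi_2)=1/(\alpha(1+\alpha))$.

**Lemma 4.** *For $\varphi\in\{\varphi_1,\varphi_2\}$ and $b_n\to\infty$,*
$$\limsup_nb_n^{\alpha-1}\operatorname{tr}\varphi(b_n\mathbf K_P)\le\frac{J(\varphi)}{J(\varphi_1)}\int_{\Gamma_P}\kappa_i(\omega)\,d\mathcal H .$$

*Proof.* Both functions are concave and nondecreasing, with $0\le\varphi(u)\le\min(u,1)$. By the min-max principle, $\operatorname{tr}\varphi$ is monotone on positive operators. Rotfel'd's inequality (Bhatia 1997, Theorem IV.2.14) states that, for nonnegative concave $\varphi$ with $\varphi(0)=0$ and positive semidefinite $X,Y$,
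$$\operatorname{tr}\varphi(X+Y)\le\operatorname{tr}\varphi(X)+\operatorname{tr}\varphi(Y).$$
It extends to trace-class operators by approximation.

Let $h=b_n^{-1/p}$, so that $b_n^{1-\alpha}=h^{1-d}=b_nh^{2\nu}$. Fix $\epsilon'\in(0,1)$ and a smooth radial cutoff $\chi\in[0,1]$, equal to $1$ near $0$ and supported in $|\zeta|\le\epsilon'$. Splitting $S_i(\xi)$ with $\chi(h\xi)$ and $1-\chi(h\xi)$ gives $\mathbf K_P=\mathbf K^{\rm lo}+\mathbf K^{\rm hi}$.

*Low frequencies.* By (G2), the surface meets $O(\epsilon'^{(d-1)/2}h^{1-d})$ grid cubes of side $h/\sqrt{\epsilon'}$. On each, expand the low-frequency field in a Taylor polynomial of degree $m-1$, where $m>2\nu$ is a fixed integer. The remainder has variance at most
$$C(h^2/\epsilon')^m\int_{|\xi|\le\epsilon'/h}|\xi|^{2m}S_i(\xi)\,d\xi\le C\epsilon'^{\,m-2\nu}h^{2\nu}.$$
Thus $\mathbf K^{\rm lo}$ is at most twice the sum of a positive operator of rank $O(\epsilon'^{(d-1)/2}h^{1-d})$ and one of trace $O(\epsilon'^{\,m-2\nu}h^{2\nu})$. Consequently,
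$$h^{d-1}\operatorname{tr}\varphi(b_n\mathbf K^{\rm lo})=O\big(\epsilon'^{(d-1)/2}+\epsilon'^{\,m-2\nu}\big).$$

*High frequencies.* The operator $b_n\mathbf K^{\rm hi}$ has kernel $h^{1-d}F_h((v-x)/h)$, where
$$\hat F_h(\zeta)=A_i(h^2+\zeta^\top\Lambda_i\zeta)^{-\nu-d/2}(1-\chi(\zeta)).$$
All derivatives of $\hat F_h$ are integrable uniformly in $h$. Hence $F_h\to F_0$ uniformly, and $|F_h(y)|\le C(1+|y|)^{-d}$, with $C$ depending on $\epsilon'$. By (G2) and Schur's test, the operators $b_n\mathbf K^{\rm hi}$ are uniformly bounded.

For an integer $k\ge1$, write the trace of the $k$th power as a cyclic integral. Fix its first variable $v$, and magnify the others about $v$. By (G2) and (G3), the inner integral is bounded and converges, locally uniformly for $v$ in the interior of $Q$. Its limit is the $k$-fold convolution at $0$ of the restriction of $F_0$ to $\omega(v)^\perp$. Since $\mathcal H(\Gamma_P\cap\partial Q)=0$,
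$$h^{d-1}\operatorname{tr}(b_n\mathbf K^{\rm hi})^k\to\int_{\Gamma_P}(2\pi)^{1-d}\int_{\omega^\perp}(S^{\rm hi}_\omega)^k\,d\eta\,d\mathcal H,$$
where $S^{\rm hi}_\omega(\eta)=(2\pi)^{-1}\int\hat F_0(\eta+u\omega)\,du$.

The function $S^{\rm hi}_\omega$ is bounded, integrable, and at most $S_{i,\omega}$. Approximating $\varphi(u)/u$ uniformly by polynomials extends the limit from $u^k$ to $\varphi$. By (7), that limit is at most the bound in the lemma. Apply Rotfel'd's inequality and let $\epsilon'\to0$. ∎

We now prove the proposition. By Lemma 3(b), with $4\delta$ in place of $\delta$,
$$R_n^{\rm reg}\le(1+O(\epsilon))\sum_Pw_P\operatorname{tr}\Sigma_P+o(T_n^{-\alpha}). \tag{17}$$
For $x\in\Gamma_P^n$, apply (4), (6) and Lemma 3(a) to the single sample $(i,x)$. Since $k_i(x,x)\to0$,
$$G_n\ge(1-O(\epsilon))\frac{w_P}{\lambda_Pc_P}\int_{\Gamma_P^n}k_i(v,x)^2\,\mathcal H(dv).$$
Integrating over $x$ gives
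$$w_P\operatorname{tr}\Sigma_P^2\le(1+O(\epsilon))\,\lambda_Pc_P\,\mathcal H(\Gamma_P^n)\,G_n. \tag{18}$$

The ordered eigenvalues of $\Sigma_P$ are at most those of $\mathbf K_P$. Also $u-u^2/2\le\varphi_2(u)$, and $\varphi_2$ is nondecreasing. Hence, for every $b>0$,
$$\operatorname{tr}\Sigma_P\le b\operatorname{tr}\Sigma_P^2+(2b)^{-1}\operatorname{tr}\varphi_2(2b\mathbf K_P). \tag{19}$$

Take $b=(1-C\epsilon)T_nq_P/(Z'\lambda_Pc_P)$ in (19), and substitute into (17). For a large enough $C$, (18) shows that the first terms sum to at most $T_nG_n$ when $n$ is large. By Lemma 4, the second terms sum to at most
$$(1+O(\epsilon))\,2^{-\alpha}\frac{J(\varphi_2)}{J(\varphi_1)}\,Z'^{\,1+\alpha}\,T_n^{-\alpha}.$$
Finally, $2^{-\alpha}J(\varphi_2)/J(\varphi_1)=(1+\alpha)^{-1-\alpha}r_\alpha$. Let $\epsilon\to0$. ∎

### E. Proof of Proposition 4

Use the patches of Appendix D. For given batch locations, let $\tilde s_i^2$ be the posterior variance after the batch, so that $\sigma_{ij}^2=s_{ij}^2-\tilde s_i^2-\tilde s_j^2$.

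Apply Lemma 3, with $4\delta$ in place of $\delta$: part (b) to $R_n^{\rm reg}$, and part (a) to both quantities in (4). The error terms are uniform in the batch locations. Averaging over those locations gives
$$R_n^{\rm reg}-U_n\le\sum_{i\ne j}\mathbb E\int_{\Gamma_{ij}^{4\delta}(\mu^n)}w_{ij}\tilde s_i^2\,d\mathcal H+o(R_n)+o(T_n^{-\alpha}). \tag{20}$$

By (G1), $\limsup_nZ_\delta(\mu^n)\le Z(f)$. For large $n$, the intensity of the samples of alternative $i$ on $\Gamma_P^n$ is therefore at least
$$\beta=(1-C\epsilon)\,\frac{T_nq_P}{Z(f)\,c_P}.$$
Thin them to exactly this intensity, and call the retained samples $(x_l,y_l)$. Put $\lambda'=(1+2\epsilon)\lambda_P$, so that $\lambda_i+s_i^2\le\lambda'$ on $Q$ for large $n$.

Let $H(v,x)$ be the kernel of the Hilbert–Schmidt operator $H=\Sigma_P(\Sigma_P+\lambda'/\beta)^{-1}$. Estimate $X=\theta_i-\mu_i$ on $\Gamma_P^n$ by
$$\hat X(v)=\beta^{-1}\sum_lH(v,x_l)\big(y_l-\mu_i(x_l)\big).$$
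Given $X$, Campbell's formula shows that $\hat X(v)$ has mean $HX(v)$ and variance
$$\beta^{-1}\int_{\Gamma_P^n} H(v,x)^2\big(X(x)^2+\lambda_i(x)\big)\,\mathcal H(dx).$$
For given locations, the posterior variance is at most the mean squared error of any estimator. Hence
$$\mathbb E\int_{\Gamma_P^n}\tilde s_i^2\,d\mathcal H\le\operatorname{tr}\big[(I-H)^2\Sigma_P\big]+\frac{\lambda'}\beta\operatorname{tr}H^2=\frac{\lambda'}\beta\operatorname{tr}\varphi_1\Big(\frac{\beta\Sigma_P}{\lambda'}\Big).$$

By $\Sigma_P\le\mathbf K_P$ and Lemma 4, this is at most
$$(\lambda'/\beta)^\alpha\big\{(1+\epsilon)\kappa_P\mathcal H(\Gamma_P)+o(1)\big\}.$$
Multiply by $w_P$ and sum over the patches. The sum in (20) is then at most $(1+O(\epsilon))Z(f)^\alpha Z'\,T_n^{-\alpha}$. Let $\epsilon\to0$. ∎

### F. Proofs of Theorems 1, 2 and 3

*Step 1: the lower bound.* Take any policies with budgets $B_n\to\infty$. After termination, add $o(B_n)$ samples of every alternative, on a grid whose mesh tends to $0$ and whose replication count tends to infinity. The resulting risk $R_n'$ satisfies $\mathbb ER'_n\le\mathrm{OC}(B_n)$. Also $\bar s_n\to0$ deterministically, and $\mathcal C_n\le(1+o(1))B_n$.

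Pass to a subsequence satisfying (5). Optimizing over $\tau$ in Proposition 1 gives
$$\liminf_nB_n^\alpha R_n'\ge Z(\theta)^{1+\alpha}\quad\text{a.s.} \tag{21}$$
By Fatou's lemma, $\liminf_BB^\alpha\mathrm{OC}^*(B)\ge K^*$.

By (G1), $Z$ is lower semicontinuous on $C^1$, and in particular measurable. The set $\{Z>0\}$ is open and nonempty. The prior has full support in $C^1$, because its RKHS contains all smooth functions on $\mathcal X$. Hence $K^*>0$.

*Step 2: a differential inequality.* Suppose that, for some $\bar K<\infty$,
$$\limsup_nT_n^\alpha\,\mathbb E[R_n-T_nG_n]\le(1+\alpha)^{-1-\alpha}\bar K \tag{22}$$
holds for all sequences of states with $T_n\to\infty$ and $T_n$-admissible $G_n$. We show that IKG\* then satisfies $\limsup_BB^\alpha\mathrm{OC}(B)\le\bar K$.

Run the policy without a budget. Let $b_k$ and $R_k$ be the amount spent and the risk after $k$ moves. Let $G_k$ be the value per unit cost of the next move. Then
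$$R_k+\sum_{l<k}G_l(b_{l+1}-b_l)$$
is a martingale. The index $k(b)=\max\{k:b_k\le b\}$ is a bounded stopping time, because $b_{k+1}$ is known after $k$ moves. Optional stopping gives
$$y(b):=R_0-\int_0^b\mathbb EG_{k(u)}\,du=\mathbb E\big[R_{k(b)}-G_{k(b)}(b-b_{k(b)})\big].$$
Consequently,
$$\mathbb ER_{k(b)+1}\le y(b)\le\mathbb ER_{k(b)} .$$

Moves made with at most $b$ already spent cost $O(b/\log b)$. So $b_{k(b)}\sim b$, and $G_{k(b)}$ is $T$-admissible for all $T\le b$ once $b$ is large. Take $T=b/(1+\alpha)$ in (22). For almost every $b$,
$$(1+\alpha)y(b)+by'(b)\le(\bar K+o(1))\,b^{-\alpha}.$$
Thus $(b^{1+\alpha}y)'\le\bar K+o(1)$, and
$$y(b)\le(\bar K+o(1))\,b^{-\alpha}. \tag{23}$$
For $b=B-CB/\log B$ we have $k(b)+1\le k(B)$. Since $R_k$ is a supermartingale, $\mathrm{OC}(B)=\mathbb ER_{k(B)}\le y(b)$, as required.

Parts (i) and (ii) of Proposition 2, with $\epsilon=L=1$, give (22) for some finite $\bar K$. Together with Step 1, this shows that $K^*<\infty$. In particular, $Z(\theta)<\infty$ a.s.

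*Step 3: the constant for IKG\*.* We prove (22) with $\bar K=r_\alpha K^*$. Let $E_n=\{T_nG_n<R_n\}$. Since $R_n\le C$, Lemma 1(ii) gives $\bar s_n\mathbf 1_{E_n}\to0$ in probability. For $\epsilon\in(0,1)$, (3) gives
$$R_n-T_nG_n\le(R_n^{\rm hi}-\epsilon T_nG_n)^++R_n^{\rm irr}\mathbf 1_{E_n}+\big(R_n^{\rm reg}-(1-\epsilon)T_nG_n\big)^+\mathbf 1_{E_n}.$$

Pass to a subsequence that realizes the limit superior in (22) and satisfies (5). Proposition 3, with $(1-\epsilon)T_n$ in place of $T_n$, bounds the last term pathwise. After multiplication by $T_n^\alpha$, that term is uniformly integrable by Proposition 2(ii). The reverse Fatou lemma and Proposition 2 thus bound the left side of (22) by
$$C\epsilon^{-1}L^{-(d-1)/\nu}+CL^2\delta+(1-\epsilon)^{-\alpha}(1+\alpha)^{-1-\alpha}r_\alpha K^*.$$
Let $\delta\to0$, then $L\to\infty$, then $\epsilon\to0$. With Steps 1 and 2, this proves the first inequality of Theorem 2.

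For the others, put $x=\alpha(1-\alpha)\le1/4$. We have $((1+\alpha)/2)^\alpha\le e^{-x/2}$. Euler's product for the sine gives
$$\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha)}=\prod_{k\ge1}\Big(1+\frac x{k(k+1)}\Big)\le\Big(1+\frac x2\Big)e^{x/2}.$$
Hence $r_\alpha\le1+x/2\le9/8$, and Theorem 2 is proved.

*Step 4: the two-phase policy.* Fix $\varepsilon$ and $\delta$, and let $T=(1-2\varepsilon)B$. Consider the state at the end of the first phase, with risk $R$ and $G=G_{k(b_*)}$. For large $B$, the variable $G$ is $T$-admissible. Since $b_*$ is uniform, (23) gives
$$\mathbb EG=\frac{y(\varepsilon B/2)-y(\varepsilon B)}{\varepsilon B/2}\le C_\varepsilon T^{-1-\alpha}.$$
Then $\mathbb ER=O(T^{-\alpha})$ by (22), and $\bar s\to0$ in probability by Lemma 1(ii).

The Poisson batch has mean cost at most $T$, and each of its samples has bounded cost. Its cost therefore exceeds $(1-\varepsilon)B$ with probability exponentially small in $B$. With $U$ as in Proposition 4,
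$$\mathrm{OC}(B)\le\mathbb E\big[R^{\rm hi}+R^{\rm irr}+R^{\rm reg}-U\big]+o(T^{-\alpha}).$$

The variables $T^\alpha R$ are bounded in probability. Proposition 4 and (5) thus imply that
$$\big(T^\alpha(R^{\rm reg}-U)-Z(\theta)^{1+\alpha}\big)^+\to0$$
in probability. By Proposition 2(ii), the convergence also holds in mean. Using parts (i) and (iii) of that proposition, we obtain
$$\limsup_BT^\alpha\mathrm{OC}(B)\le\epsilon C_\varepsilon+C\epsilon^{-1}L^{-(d-1)/\nu}+CL^2\delta+K^*.$$
Here $\epsilon$ and $L$ enter only the analysis. Let $\delta\to0$, then $L\to\infty$, then $\epsilon\to0$. This is the upper bound in Theorem 1. Letting $\varepsilon\to0$ and using Step 1 completes its proof.

*Step 5: the allocation.* Let the policies be asymptotically optimal, and define $R_n'$ as in Step 1. Write $Z=Z(\theta)$. By (21) and dominated convergence, $\mathbb E(Z^{1+\alpha}-B_n^\alpha R_n')^+\to0$. Also $\limsup_n\mathbb E[B_n^\alpha R_n']\le K^*$. Therefore $B_n^\alpha R_n'\to Z^{1+\alpha}$ in $L^1$. Pass to a subsequence along which this convergence and (5) both hold almost surely.

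Let $u$ be continuous on $\{1,\dots,M\}\times\mathcal X$, and let $\epsilon>0$ be small. Proposition 1 does not depend on how the samples were chosen, so it also holds for the costs $(1+\epsilon u)c$. This change multiplies $q_{ij}$ by $(1+\epsilon u)^{\alpha/(1+\alpha)}$.

On $\{Z>0\}$, take $\tau=Z$ and write $\Xi^*=\mathfrak q^0_\theta/Z$. Dividing by $Z^{1+\alpha}$ gives
$$1+\alpha\liminf_n\int(1+\epsilon u)\,d\Xi_{B_n}\ge(1+\alpha)\int(1+\epsilon u)^{\alpha/(1+\alpha)}\,d\Xi^*.$$
The right side equals $1+\alpha+\alpha\epsilon\int u\,d\Xi^*+O(\epsilon^2)$, and $\Xi_{B_n}$ has mass at most $1$. Letting $\epsilon\to0$ yields
$$\liminf_n\int u\,d\Xi_{B_n}\ge\int u\,d\Xi^*.$$
The same holds for $-u$. Every subsequence thus has a further subsequence along which $\Xi_{B_n}\to\Xi^*$ weakly, almost surely on $\{Z>0\}$. This proves Theorem 3. ∎
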